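\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\B}{{\mathbb{P}_+T^*}}
\newcommand{\la}{{\lambda}}
\newcommand{\Xa}{{\mathcal{X}}}
\newcommand{\La}{{\mathcal{L}}}
\newcommand{\Oa}{{\mathcal{O}}}
\newcommand{\Ka}{{\mathcal{K}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Entropy, loop spaces and conservation of volume\\ on simply connected contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

A coorientation preserving contactomorphism of a closed contact manifold of dimension $2n-1$ is called {\it volume preserving} if it has an invariant smooth volume form. (Smooth means $C^\infty$ throughout.) This happens exactly when it preserves some contact form: if $\rho\,\la\wedge(d\la)^{n-1}$ is invariant and $\rho>0$, then $\rho^{1/n}\la$ is invariant too. Polterovich \cite{P} found that some contact isotopy classes contain no such map, although by Moser's theorem \cite{Moser} there is no obstruction in the smooth category. His obstructions all come from the fundamental group, and he asked whether higher cohomology provides an obstruction as well. We show that it does.

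Let $X$ be a closed connected manifold of dimension $n\geq 2$, and let $\B X$ be its space of cooriented contact elements. Given a diffeomorphism $e$ of $X$, denote by $\Gamma_e$ the set of contactomorphisms of $\B X$ which are contact isotopic to the canonical lift of $e$.

\begin{thm}\label{main}
Assume that $X$ is simply connected or, more generally, that $\pi_1(X)$ is finite. If $\Gamma_e$ contains a volume preserving contactomorphism, then every eigenvalue of $e$ on $H^*(X,\C)$ is a root of unity.
\end{thm}

For instance, regard $S^3$ as a group, put $X=S^3\times S^3$ and $e(x,y)=(xy,yxy)$. The eigenvalues of $e$ on $H^3(X,\C)$ are $(3\pm\sqrt5)/2$. Hence no element of $\Gamma_e$ preserves any contact form on $\B X=S^3\times S^3\times S^5$. The same holds for an automorphism of positive entropy of a K3 surface.

Following \cite{P}, call a linear automorphism {\it hyperbolic} if it has an eigenvalue off the unit circle. Question 5.2 of \cite{P} concerns a simply connected $X$ and a diffeomorphism $e$ which is hyperbolic on some $H^m(X,\R)$. It asks whether every $f\in\Gamma_e$ fails to conserve volume, and whether $f$ even distorts volume exponentially fast. Theorem \ref{main} answers the first part affirmatively for smooth volume forms, for all $X$ and all $m$. In \cite{P} the invariant density is allowed to be merely continuous. Neither that case nor the second part of the question is settled here (see \S 6).

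The invariants used in \cite{P} cannot detect Theorem \ref{main}. Let $X$ be simply connected, and write $\Lambda X$ for its free loop space. Symplectic shapes lie in $H^1(X,\R)=0$. Each space $H_j(\Lambda X,\C)$ is finite dimensional, so the symplectic action carried by a loop homology class stays bounded under the iterates of $e$. Our obstruction is of a different kind. It is an inequality in the spirit of Shub's entropy conjecture \cite{Shub}, with the manifold replaced by a loop space, and it holds for every fundamental group. We identify $X$ with the set of constant loops, and write $\htop$ for topological entropy.

\begin{thm}\label{entropy}
Let $f\in\Gamma_e$ be volume preserving. Then $e_*-\mu$ is invertible on $H_*(\Lambda X,X;\C)$ for every $\mu\in\C$ with $|\mu|>\exp\htop(f)$.
\end{thm}

The point is that this bound does not depend on the homological degree. The next result, which is purely topological, shows that such a bound is very restrictive.

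\begin{thm}\label{loops}
Let $X$ be a simply connected finite complex, and let $e$ be a homotopy self-equivalence of $X$ with an eigenvalue of modulus greater than $1$ on $H^*(X,\C)$. Then the set of eigenvalues of $e$ on $H^*(\Lambda X,\C)$ is unbounded.
\end{thm}

Since the entropy of a diffeomorphism is finite, these two results imply Theorem \ref{main}. Theorem \ref{entropy} also contains the obstruction coming from $\pi_1$, as far as smooth volume forms are concerned. Indeed, if $e$ has an infinite orbit on the set of conjugacy classes of $\pi_1(X)$, then $e_*-\mu$ is not surjective on $H_0(\Lambda X,X;\C)$ for any $\mu\neq0$.

Here are two consequences. Let $W$ be the moduli space of contact forms on $\B X$ up to contact isotopy. The mapping class group of $X$ acts on $W$, and the study of this action was proposed in \S 3 of \cite{P}.

\begin{cor}\label{stab}
Assume that $\pi_1(X)$ is finite. For every point of $W$, the image of its stabilizer in $GL(H^*(X,\R))$ has a unipotent subgroup of finite index. A mapping class which is hyperbolic on $H^*(X,\R)$ has no periodic points in $W$.
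\end{cor}

\begin{cor}\label{growth}
Assume that $\pi_1(X)$ is finite and that $e$ is hyperbolic on $H^*(X,\R)$. Then for every $f\in\Gamma_e$ and every contact form $\la$, the sequence of functions $\log\big((f^k)^*\la/\la\big)$, $k\in\N$, is unbounded in some $C^r$-norm.
\end{cor}

Loop space homology has been combined with Yomdin's theorem \cite{Y} before, in order to bound from below the entropy of Reeb flows \cite{MS} and of positive contactomorphisms \cite{D}. There, as in the theory of barcode entropy \cite{CGG}, one counts generators of Floer homology and estimates the entropy of the system which defines this homology. In Theorem \ref{entropy} we consider eigenvalues rather than ranks, and the entropy is that of a symmetry of the Reeb flow. The action of a symmetry on Floer homology was studied, at the level of supertraces, by Tonkonog \cite{T}. Individual contactomorphisms which preserve no contact form can be produced by local constructions \cite{MSp}, but these say nothing about a whole isotopy class.

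The idea of the proof of Theorem \ref{entropy} is as follows. If $f$ preserves a contact form, then it preserves the corresponding action functional. Compose $f$ with the negative gradient flow of this functional. All the recurrence of the resulting map takes place on the set of closed Reeb orbits. A closed orbit, however long, is determined by its period and its initial point, so the entropy on this set is at most $\htop(f)$. Yomdin's theorem should then bound the eigenvalues. Since that theorem is finite dimensional, we need a finite dimensional model of this picture.

In \S 2 we prove the required version of Yomdin's inequality. The model is constructed in \S 3, and in \S 4 we compare it with the loop space and prove Theorem \ref{entropy}. No Floer theory is needed. The remaining results are proved in \S 5, and \S 6 lists some open problems.

\section{Entropy and Lyapunov functions}

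Let $R$ be a smooth self-map of a closed Riemannian manifold $Y$. Consider the Bowen balls
$$B_k(y,\epsilon)=\{y'\in Y \mid d(R^iy,R^iy')<\epsilon \text{ for } 0\leq i\leq k\}.$$
We use Yomdin's theorem in its local form (\cite{Y}, Theorem 1.8; see also \cite{Gr,BLY}). It says that for every smooth map $\sigma:[0,1]^j\to Y$ and every $\kappa>0$ there exist $\epsilon,C>0$ such that
\begin{equation}\label{yomdin}
\mathrm{Vol}_j\Big(R^k\circ\sigma\big|_{\sigma^{-1}B_k(y,\epsilon)}\Big)\leq C\exp(\kappa k)
\end{equation}
for all $y\in Y$ and $k\in\N$. Here volume is counted with multiplicity.

Let $S:Y\to\R$ be a smooth function with regular values $a<b$. Put $Y^c=\{S\leq c\}$ and $Q=\{a\leq S\leq b\}$.

\begin{prop}\label{lyap}
Assume that $R(Y^a)\subset Y^a$ and that $S\circ R\leq S$ on $Q$. Assume further that this inequality is strict on $Q\setminus K$, where $K\subset Q$ is compact and $R(K)\subset K$. Then every eigenvalue $\mu$ of $R$ on $H^*(Y^b,Y^a;\C)$ satisfies $|\mu|\leq\exp\htop(R|_K)$.
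\end{prop}

\begin{proof}
Put $h=\htop(R|_K)$, with $h=0$ if $K$ is empty, and
$$Q_k=\{y\mid y,Ry,\dots,R^ky\in Q\}.$$
Represent an eigenvector by a closed $j$-form $\omega$ on $Y^b$ which vanishes near $Y^a$. Choose a relative cycle $\sigma$, made of finitely many smooth cubes $\sigma_l$ in $Y^b$, with $\int_\sigma\omega=1$. If $y\in Y^b$ and $R^ky\notin Y^a$, then $y\in Q_k$. Therefore
\begin{equation}\label{pairing}
|\mu|^k=\Big|\int_{R^k_*\sigma}\omega\Big|\leq \text{const}\cdot\sum_l \mathrm{Vol}_j\Big(R^k\circ\sigma_l\big|_{\sigma_l^{-1}Q_k}\Big).
\end{equation}
Fix $\kappa>0$, and take $\epsilon$ so that \eqref{yomdin} holds for all $\sigma_l$. Let us count the Bowen balls needed to cover $Q_k$.

By the definition of entropy, for some $m\geq1$ the set $K$ is covered by at most $\exp(m(h+\kappa))$ balls $B_m(\cdot,\epsilon/2)$. Let $O$ be their union. Fix also a cover of the whole of $Y$ by a finite number $A$ of such balls. On the compact set $Q\setminus O$ the function $S-S\circ R$ has a positive lower bound. Since $S$ does not increase along an orbit in $Q$, there is an integer $q$, independent of $k$, such that for $y\in Q_k$ at most $q$ of the points $y,\dots,R^ky$ lie outside $O$.

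Put $L=\lfloor k/m\rfloor+1$. For $y\in Q_k$ and $0\leq i<L$ record a ball containing $R^{im}y$, taking it from the first cover whenever $R^{im}y\in O$. The number of possible records is at most
$$(1+LA)^q\exp\big(Lm(h+\kappa)\big),$$
and points with the same record lie in a single ball $B_k(\cdot,\epsilon)$. Now \eqref{yomdin} and \eqref{pairing} give $|\mu|\leq\exp(h+2\kappa)$. It remains to let $\kappa\to0$.
\end{proof}

\section{Symmetries of the discrete action}

In this section and the next one, $f\in\Gamma_e$ preserves a contact form $\la$. Our model of the action functional is a variant of Chaperon's broken geodesics \cite{Ch}. The deformation argument in Proposition \ref{field} is related to the path method used in the uniqueness theorem for generating functions \cite{Th}.

Let $\pi:T^*_0X\to X$ be the cotangent bundle with the zero section removed. Coorientation preserving contactomorphisms of $\B X$ correspond to homogeneous (that is, $\R_+$-equivariant) symplectomorphisms of $T^*_0X$, and these preserve the form $p\,dq$. A path of such maps is generated by the degree one homogeneous Hamiltonian obtained by evaluating $p\,dq$ on its velocity field. The projection of this field to $X$ is the fiber derivative $\partial_p$ of the Hamiltonian.

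Write $F$ and $E$ for the homogeneous symplectomorphisms corresponding to $f$ and to the lift of $e$. Let $H:T^*_0X\to(0,\infty)$ be the degree one homogeneous function which equals $1$ on the graph of $\la$, and let $\phi^s$ be its Hamiltonian flow. On $\{H=1\}$ this is the Reeb flow of $\la$. We have $H\circ F=H$, so $F$ commutes with $\phi^s$, and $F|_{\{H=1\}}$ is conjugate to $f$.

Since $f\in\Gamma_e$, there is a smooth path $G_u$, $u\in[0,1]$, of homogeneous symplectomorphisms from the identity to $E^{-1}F$, constant near its ends. Extend it to all $u\in\R$, and choose a smooth family $g_u$ of Riemannian metrics on $X$, in such a way that
$$G_{u+1}=E^{-1}G_uF,\qquad g_{u+1}=e^*g_u .$$
Write $d_u$ for the distance of $g_u$. Fix $\delta>0$ such that $10\delta$ is less than the convexity radius of every $g_u$. Let $\gamma_u$ be the time $\delta$ map of the Hamiltonian $|p|_{g_u}$. Put
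$$H_u=H\circ G_u^{-1},\qquad \phi_u^s=G_u\phi^sG_u^{-1},$$
and let $\alpha_u$ and $\beta_u$ be the Hamiltonians of the paths $G_u$ and $\gamma_uG_u$ respectively. When $u$ is replaced by $u+1$, the functions $H_u,\alpha_u,\beta_u$ are composed with $E$, and the maps $\phi_u^s,\gamma_u$ are conjugated by $E$. For $H_u$ and $\phi^s_u$ this uses the invariance of $H$.

Denote by $\Xa_m$ the quotient of $\R\times X^m$ by the identification
$$(u+1,x_1,\dots,x_m)\sim(u,e(x_1),\dots,e(x_m)).$$
It is a closed manifold fibered over the circle $\R/\Z$. In view of the equivariance just noted, all the constructions below descend to these mapping tori. In particular, the constants are uniform in $u$.

\begin{prop}\label{gen}
There exist $s_0\in(0,1/2)$, $C\geq1$ and a smooth function $\tau=\tau_u(x,y)$ on $\Xa_2$ with the following properties.
\begin{itemize}
\item[(a)] $\tau_u$ has the same sign as $d_u-\delta$, and $C^{-1}|d_u-\delta|\leq|\tau_u|\leq C|d_u-\delta|$.
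\item[(b)] Let $|s|<s_0$, $\xi\in T^*_xX$ and $\eta\in T_y^*X$. The equations
$$\tau_u(x,y)=s,\qquad -\partial_x\tau_u(x,y)=\xi,\qquad \partial_y\tau_u(x,y)=\eta$$
hold if and only if $H_u(\xi)=1$ and $\eta=\gamma_u\phi_u^s(\xi)$.
\item[(c)] In this case $\partial_u\tau_u(x,y)=\alpha_u(\xi)-\beta_u(\eta)$.
\end{itemize}
\end{prop}

\begin{proof}
For $u,s\in\R$ and $z\in\{H=1\}$ put
$$\xi=G_uz,\qquad \eta=\gamma_uG_u\phi^sz,\qquad x=\pi\xi,\qquad y=\pi\eta .$$
Let $\la_z$ denote the form $p\,dq$ in the variable $z$. As forms in $(u,z,s)$ we have $\xi\,dx=\la_z+\alpha_u(\xi)du$ and $\eta\,dy=\la_z+ds+\beta_u(\eta)du$. Hence
\begin{equation}\label{ds}
ds=\eta\,dy-\xi\,dx+\big(\alpha_u(\xi)-\beta_u(\eta)\big)du .
\end{equation}
The map $(u,z,s)\mapsto(u,x,y)$ takes $\{s=0\}$ diffeomorphically onto the hypersurface $\{d_u=\delta\}$. At $s=0$ the covector $\eta$ is a positive multiple of $\partial_yd_u$ by the Gauss lemma, and $\eta(\partial_sy)=1$ by \eqref{ds}. Thus $\partial_s\big(d_u(x,y)\big)>0$ at $s=0$. So for small $s_0$ our map takes $\{|s|<3s_0\}$ diffeomorphically onto a neighbourhood of the hypersurface, and this derivative remains positive there.

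On this neighbourhood put $\tau=\psi(s)$. Here $\psi$ is smooth and non-decreasing, $\psi(s)=s$ for $|s|\leq s_0$, and $\psi(s)=\pm2s_0$ for $\pm s\geq2s_0$. Elsewhere put $\tau=2s_0\,\mathrm{sign}(d_u-\delta)$. Property (a) follows by compactness, while (b) and (c) follow from \eqref{ds}.
\end{proof}

Put $\theta(s)=\exp(-1/s)$ for $s>0$ and $\theta(s)=0$ for $s\leq0$. Note that $\theta'$ is positive and strictly increasing on $(0,s_0)$. Fix an even integer $N\geq2$, and write points of $\Xa_{2N}$ as $(u,x_i,y_i)$ with $i\in\Z/N$. Define the {\it discrete action} $S:\Xa_{2N}\to[0,\infty)$ by
$$S=\sum_{i\in\Z/N}\big(\theta(t_i)+\theta(t_i')\big),\qquad t_i=\tau_u(x_i,y_i),\quad t_i'=-\tau_u(x_{i+1},y_i).$$
Denote by $S_u$ its restriction to the fiber $X^{2N}$ over $u$.

Take regular values $a,b$ of $S_0$ with $0<a<b<\theta(s_0)$. Let $K_u$ be the set of critical points of $S_u$ in $\{a\leq S_u\leq b\}$. Consider the compact set of closed Reeb orbits
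$$\Oa=\{(z,s)\mid H(z)=1,\ \phi^{2Ns}z=z,\ a\leq2N\theta(s)\leq b\},$$
and define $c_u:\Oa\to X^{2N}$ by
\begin{equation}\label{cu}
x_i=\pi G_u\phi^{2is}z,\qquad y_i=\pi\gamma_uG_u\phi^{(2i+1)s}z .
\end{equation}

\begin{prop}\label{crit}
The map $c_u$ is a homeomorphism of $\Oa$ onto $K_u$, and $S_u(c_u(z,s))=2N\theta(s)$. In particular, $a$ and $b$ are regular values of every $S_u$.
\end{prop}

\begin{proof}
Introduce covectors $\xi_i,\xi_i'\in T^*_{x_i}X$ and $\eta_i,\eta_i'\in T^*_{y_i}X$ by
\begin{align*}
\xi_i&=-\theta'(t_i)\,\partial_x\tau_u(x_i,y_i), & \eta_i&=\theta'(t_i)\,\partial_y\tau_u(x_i,y_i),\\
\xi'_{i+1}&=-\theta'(t'_i)\,\partial_x\tau_u(x_{i+1},y_i), & \eta'_i&=\theta'(t'_i)\,\partial_y\tau_u(x_{i+1},y_i).
\end{align*}
Then
\begin{equation}\label{dS}
\partial_{x_i}S=\xi_i'-\xi_i,\qquad \partial_{y_i}S=\eta_i-\eta_i' .
\end{equation}
On $\{a\leq S\leq b\}$ all the numbers $t_i,t_i'$ are less than $s_0$, and at least one of them is positive. Extend $H_u$ and $H_u\circ\gamma_u^{-1}$ by zero to the zero section. By Proposition \ref{gen}(b),
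$$H_u(\xi_i)=\theta'(t_i)=H_u\circ\gamma_u^{-1}(\eta_i),\qquad H_u(\xi'_{i+1})=\theta'(t'_i)=H_u\circ\gamma_u^{-1}(\eta'_i).$$
(When $t_i$ or $t'_i$ is non-positive, the corresponding three terms vanish.)

At a critical point $\xi_i=\xi_i'$ and $\eta_i=\eta_i'$, so all the numbers $\theta'(t_i),\theta'(t_i')$ coincide. Hence all $t_i,t_i'$ are equal to one and the same $s\in(0,s_0)$. Applying Proposition \ref{gen}(b) again, we get
$$\gamma_u\phi_u^s\xi_i=\eta_i=\eta_i'=\gamma_u\phi_u^{-s}\xi_{i+1},$$
that is, $\xi_{i+1}=\phi_u^{2s}\xi_i$. So our point is $c_u(z,s)$, where $z=G_u^{-1}(\xi_0/\theta'(s))$.

Conversely, Proposition \ref{gen}(b) shows that at the point $c_u(z,s)$ one has $t_i=t_i'=s$ and
\begin{equation}\label{cov}
\xi_i=\xi_i'=\theta'(s)\,G_u\phi^{2is}z,\qquad \eta_i=\eta_i'=\theta'(s)\,\gamma_uG_u\phi^{(2i+1)s}z .
\end{equation}
Thus this point is critical, and it determines $(z,s)$.
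\end{proof}

The next proposition is the heart of the argument. Write $\nabla S_u$ for the fiberwise gradient of $S$ with respect to the product metric defined by $g_u$.

\begin{prop}\label{field}
There is a smooth vector field $V$ on $\Xa_{2N}$ with $du(V)=1$ such that
$$dS(V)\leq-|\nabla S_u|^2\quad\text{on }\{a\leq S\leq b\},$$
and such that $u\mapsto(u,c_u(z,s))$ is an integral curve of $V$ for every $(z,s)\in\Oa$.
\end{prop}

\begin{proof}
Let $\Ka\subset\Xa_{2N}$ be the union of the sets $K_u$. It is compact. On a small neighbourhood of $\Ka$ all $t_i,t_i'$ lie in $(0,s_0)$, the covectors $\xi_i,\eta_i$ stay away from zero, and $\xi'_i,\eta'_i$ are close to them. On this neighbourhood define a vector field $V_0$ by
$$\dot u=1,\qquad \dot x_i=\partial_p\alpha_u(\xi_i),\qquad \dot y_i=\partial_p\beta_u(\eta_i).$$
The fiber derivatives are homogeneous of degree zero. So \eqref{cu} and \eqref{cov} show that the curves $(u,c_u(z,s))$ are integral curves of $V_0$.

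By Proposition \ref{gen}(c) and homogeneity,
$$\partial_uS=\sum_i\big(\alpha_u(\xi_i)-\alpha_u(\xi_i')-\beta_u(\eta_i)+\beta_u(\eta_i')\big).$$
Together with \eqref{dS} this gives
\begin{align*}
dS(V_0)=&-\sum_i\Big[\alpha_u(\xi_i')-\alpha_u(\xi_i)-\langle\xi_i'-\xi_i,\partial_p\alpha_u(\xi_i)\rangle\Big]\\
&+\sum_i\Big[\beta_u(\eta_i')-\beta_u(\eta_i)-\langle\eta_i'-\eta_i,\partial_p\beta_u(\eta_i)\rangle\Big].
\end{align*}
Each bracket is the remainder of a first order Taylor expansion in a cotangent fiber. By \eqref{dS}, therefore, $dS(V_0)=O(|\nabla S_u|^2)$ near $\Ka$.

Patch $V_0$ with $\partial_u$ to get a field $V_1$ on $\Xa_{2N}$ which equals $V_0$ near $\Ka$ and satisfies $du(V_1)=1$. On the part of $\{a\leq S\leq b\}$ outside a neighbourhood of $\Ka$, the function $|\nabla S_u|$ has a positive lower bound. Hence $|dS(V_1)|\leq A|\nabla S_u|^2$ on the whole of $\{a\leq S\leq b\}$ for some constant $A$. The field $V=V_1-(A+1)\nabla S_u$ is as required.
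\end{proof}

It is convenient to record eigenvalues by means of twisted coefficients. For $\mu\in\C\setminus\{0\}$ let $\C_\mu$ be the rank one local system on $\R/\Z$ normalized as follows: for a bundle of pairs over $\R/\Z$ with monodromy $R$ in the direction of increasing $u$, the Wang sequence with coefficients in $\C_\mu$ involves the map $R^*-\mu$. For any pair of spaces over $\R/\Z$ write $H^*_\mu$ for its sheaf cohomology with coefficients in the pull-back of $\C_\mu$. Thus $H_\mu^*$ of a bundle of locally contractible metrizable pairs vanishes if and only if $R^*-\mu$ is invertible on the cohomology of the fiber.

\begin{cor}\label{vanish}
Let $b\in(0,\theta(s_0))$ be a regular value of $S_0$, and let $|\mu|>\exp\htop(f)$. Then
$$H^*_\mu(\{S\leq b\},\{S=0\})=0.$$
\end{cor}

\begin{proof}
Take a regular value $a\in(0,b)$ of $S_0$, and take $V$ from Proposition \ref{field}. Let $R$ be its return map to the fiber $Y=X^{2N}$ over $u=0$. Since $dS(V)<0$ on the levels $a$ and $b$, the forward flow of $V$ preserves the sets $\{S\leq a\}$ and $\{S\leq b\}$. By Proposition \ref{crit} these sets form a bundle of pairs over the circle. The flow provides a homotopy between $R$ and the monodromy of this bundle.

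By Proposition \ref{field}, the triple $R,S_0,K_0$ satisfies the assumptions of Proposition \ref{lyap}. Further, $G_1=E^{-1}F$ and $\gamma_1G_1=E^{-1}\gamma_0F$, and $F$ commutes with $\phi^s$. So \eqref{cu} yields
$$R(c_0(z,s))=(e\times\dots\times e)(c_1(z,s))=c_0(Fz,s).$$
Thus $R|_{K_0}$ is conjugate to the restriction of $f\times\mathrm{id}$ to a compact invariant subset of $\B X\times[0,s_0]$, and $\htop(R|_{K_0})\leq\htop(f)$. Proposition \ref{lyap} now shows that
$$H^*_c(\{a<S\leq b\};\C_\mu)=H^*_\mu(\{S\leq b\},\{S\leq a\})=0.$$
By Sard's theorem $a$ can be taken arbitrarily small. The sets $\{a<S\leq b\}$ form an open exhaustion of $\{0<S\leq b\}$. The compactly supported cohomology of the latter is the direct limit of the groups above, so it vanishes.
\end{proof}

\section{Using loop space homology}

For $0\leq r\leq\delta/2$ consider the compact sets
\begin{align*}
D_r&=\{d_u(x_i,y_i)\leq\delta+r,\ \ d_u(x_{i+1},y_i)\geq\delta-r\ \text{ for all } i\}\subset\Xa_{2N},\\
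P_r&=\{d_u(x_i,x_{i+1})\leq2r\ \text{ for all } i\}\subset\Xa_N .
\end{align*}
By Proposition \ref{gen}(a), $D_0=\{S=0\}$, and the sets $D_r$ are interleaved with the sublevel sets of $S$. The sets $P_r$ are the usual polygonal approximations of the loop space, and $P_0=\Xa_1$. We relate the two families by eliminating the variables $y_i$. The computation is an elementary form of the composition law for the sheaves which quantize the geodesic flow \cite{GKS}.

Fix $u$, omit it from the notation, and for $x,x'\in X$ put
$$A_r(x,x')=\{y\in X\mid d(x,y)\leq\delta+r,\ d(x',y)\geq\delta-r\}.$$

\begin{prop}\label{balls}
If $d(x,x')\leq2r$, the map which takes $y$ to the direction of $\exp_{x'}^{-1}y$ is a homotopy equivalence from $A_r(x,x')$ to the unit sphere of $T_{x'}X$. If $d(x,x')>2r$, then $A_r(x,x')$ has the cohomology of a point.
\end{prop}

\begin{proof}
Let $B$ and $B'$ be the closed balls of radii $\delta+r$ and $\delta-r$ centered at $x$ and $x'$. Put $\Sigma=\partial B'$ and $A=A_r(x,x')=B\setminus\mathrm{Int}\,B'$. If $d(x,x')\leq2r$, then $B'\subset B$. Since $B$ is convex, $A$ deformation retracts onto $\Sigma$ along the geodesics issuing from $x'$.

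Let $d(x,x')>2r$. If the balls are disjoint, then $A=B$. Otherwise $B\cap B'$ is convex and non-empty. The set $B\cap\Sigma$ is non-empty too, because $B$ is connected and its diameter prevents it from lying in $\mathrm{Int}\,B'$. By the Gauss lemma the function $d(x,\cdot)^2$ has exactly two critical points on $\Sigma$, namely those on the geodesic through $x$ and $x'$. Its maximal value is $(d(x,x')+\delta-r)^2>(\delta+r)^2$. Hence $B\cap\Sigma$ is a sublevel set whose only critical point is the minimum, and so it is contractible. Now apply the Mayer--Vietoris sequence to the cover of $B$ by the closed sets $A$ and $B\cap B'$, whose intersection is $B\cap\Sigma$.
\end{proof}

\begin{prop}\label{thom}
For $0<r\leq\delta/2$ there are isomorphisms
$$H_\mu^{j+N(n-1)}(D_r,D_0)\cong H^j_\mu(P_r,P_0)$$
which commute with restriction to smaller values of $r$.
\end{prop}

\begin{proof}
Let $\rho:\Xa_{2N}\to\Xa_N$ forget the variables $y_i$. The fibers of $\rho|_{D_r}$ are the products $\prod_iA_r(x_i,x_{i+1})$. For $J\subset\Z/N$ put
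$$P_r^J=\{d_u(x_i,x_{i+1})\leq2r\ \text{ for all }i\in J\}\subset\Xa_N .$$
Let $o_J$ be the local system on $\Xa_N$ given by the tensor product of the complex orientation lines of $T_{x_{i+1}}X$, $i\in J$. For a sheaf $o$ and a locally closed set $Z$, write $o_Z$ for the restriction of $o$ to $Z$ extended by zero. Proposition \ref{balls}, proper base change and the K\"unneth formula give
$$R^q\rho_*\C_{D_r}=\bigoplus_{|J|(n-1)=q}(o_J)_{P^J_r},\qquad 0\leq r\leq\delta/2 .$$
The direction map in Proposition \ref{balls} does not depend on $r$. So under these identifications, passing to a smaller $r$ is the obvious restriction on each summand. In particular it is surjective. Taking the kernel of the restriction to $r=0$, we obtain
$$R^q\rho_*\C_{D_r\setminus D_0}=\bigoplus_{|J|(n-1)=q}(o_J)_{P^J_r\setminus P^J_0}.$$

Suppose that $J\neq\Z/N$. Then the edges $x_ix_{i+1}$ with $i\in J$ form disjoint chains. The coordinates $\exp_{x_i}^{-1}x_{i+1}$, $i\in J$, exhibit $P_r^J$ as an iterated disc bundle with zero section $P_0^J$. Hence the cohomology of the pair $(P_r^J,P^J_0)$ vanishes for every local system.

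For $J=\Z/N$ we have $P_r^J=P_r$, and $o_J$ is canonically trivial on this set. Indeed, $N$ is even, and parallel transport along the short geodesic identifies the orientations at $x_{2i}$ and $x_{2i+1}$.

Thus the Leray spectral sequence of $\rho$ for the sheaf $\C_{D_r\setminus D_0}\otimes\C_\mu$ has a single non-zero row, $q=N(n-1)$, and this row is $H^*_\mu(P_r,P_0)$. The spectral sequence is natural in $r$.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{entropy}:}
Let $|\mu|>\exp\htop(f)$, and suppose that $e_*-\mu$ is not invertible on $H_*(\Lambda X,X;\C)$. Then its transpose is not invertible either. Let $\La$ be the mapping torus of the action of $e$ on $\Lambda X=C^0(\R/\Z,X)$. It contains $\Xa_1$ as the set of constant loops. By the Wang sequence there is a non-zero class $\omega\in H^*_\mu(\La,\Xa_1)$.

Both spaces are metrizable and locally contractible, so $\omega$ is a singular cohomology class. Since we work over a field, it is detected by a singular cycle. Hence there are a pair of finite complexes $(Z,Z_0)$ and a map $\sigma:(Z,Z_0)\to(\La,\Xa_1)$ with $\sigma^*\omega\neq0$. Replace all the loops of this compact family by inscribed geodesic polygons with a fixed large number of sides. This does not change the homotopy class of $\sigma$. So we may assume that, for some $T>0$, every loop of the family is $T$-Lipschitz with respect to the corresponding metric $g_u$.

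Take a large even $N$ and put $r=T/N<\delta/2$. Evaluation at the times $i/N$ gives a map $\sigma_N:(Z,Z_0)\to(P_r,P_0)$. Geodesic interpolation gives a map $\iota:(P_{\delta/2},P_0)\to(\La,\Xa_1)$. For large $N$ the loops of $\iota\circ\sigma_N$ are uniformly close to those of $\sigma$, so these two maps of pairs are homotopic over the circle. Therefore $\iota^*\omega$ has a non-zero restriction to $(P_r,P_0)$. By Proposition \ref{thom}, the restriction map
\begin{equation}\label{restr}
H^*_\mu(D_{\delta/2},D_0)\to H^*_\mu(D_r,D_0)
\end{equation}
does not vanish.

Put $s_1=\min(s_0,\delta/(2C))$, where $s_0$ and $C$ are taken from Proposition \ref{gen}. These constants do not depend on $N$. By part (a) of that proposition, $\{S<\theta(s_1)\}\subset D_{\delta/2}$, while on $D_r$ we have
$$S\leq2N\theta(Cr)=2N\exp\big(-N/(CT)\big).$$
The right hand side tends to zero as $N\to\infty$. So for large $N$ there is a regular value $b\in(0,\theta(s_1))$ of $S_0$ with
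$$D_r\subset\{S\leq b\}\subset D_{\delta/2}.$$
Then the map \eqref{restr} factors through $H^*_\mu(\{S\leq b\},\{S=0\})$, which is zero by Corollary \ref{vanish}. This is a contradiction.
\qed

\section{Eigenvalues on the free loop space}

The proof of Theorem \ref{loops} borrows two ideas from rational homotopy theory. The first is the use of a lowest odd homotopy class, as in the work of Vigu\'e-Poirrier and Sullivan on closed geodesics \cite{VS}. The second is the passage to connected covers, as in the applications of the F\'elix--Halperin mapping theorem. We refer to \cite{FHT} for the latter, and for the following standard facts about a simply connected space $Y$ of finite type.
\begin{itemize}
\item A based self-map of $Y$ is represented by an endomorphism of the minimal Sullivan model $(\bigwedge V,d)$, which we take over $\C$. The indecomposables of degree $m$ are naturally dual to $\pi_m(Y)\otimes\C$.
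\item The cohomology $H^*(\Omega Y,\C)$ of the based loop space is a free graded commutative algebra. Its indecomposables of degree $m-1$ are naturally dual to $\pi_m(Y)\otimes\C$.
\end{itemize}

\medskip
\noindent
{\bf Proof of Theorem \ref{loops}:}
We may assume that $e$ fixes a base point. Consider a functorial Whitehead tower $\dots\to X_3\to X_2=X$. Here $X_m$ is the $(m-1)$-connected cover of $X$, and $X_{m+1}\to X_m$ is a fibration with fiber $K(\pi_m(X),m-1)$. Let $L_m\to X_m$ be the pull-back of the evaluation fibration $\Lambda X\to X$, so that $L_2=\Lambda X$. All these spaces are of finite type, and $e$ acts on them compatibly. Call such a space {\it bounded} if the set of eigenvalues of $e$ on its complex cohomology is bounded. Call an integer $m\geq2$ {\it expanding} if $e$ has an eigenvalue of modulus greater than $1$ on $\pi_m(X)\otimes\C$.

The cohomology of $K(\pi_j(X),j-1)$ is finite dimensional for even $j$. For odd $j$ it is the symmetric algebra of the dual of $\pi_j(X)\otimes\C$. So this space is bounded unless $j$ is odd and expanding. It is the fiber of both $X_{j+1}\to X_j$ and $L_{j+1}\to L_j$. The Serre spectral sequences of these fibrations have constant coefficients, since $X_j$ is simply connected and the second fibration is induced from the first. Thus every eigenvalue on the total space is the product of an eigenvalue on the base and an eigenvalue on the fiber. Since the finite complex $X$ is bounded, induction gives the following.

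\medskip
\noindent
$(*)$ {\it Assume that no odd $j<m$ is expanding. Then $X_m$ is bounded. If in addition $\Lambda X$ is bounded, then so is $L_m$.}

\medskip
We claim that some odd integer is expanding. The eigenvalues on the minimal model of $X$ are products of eigenvalues on its indecomposables. So by the assumption on $e$, some $m$ is expanding. Suppose that all expanding integers are even. Consider the minimal model $(\bigwedge V,d)$ of $X_m$ and an automorphism representing $e$. Its generalized eigenspaces define a multiplicative grading by $\C\setminus\{0\}$, which we call the weight, and $d$ preserves this grading. The decomposable elements form a graded subspace, so we can choose free generators which are homogeneous in both degree and weight.

Let $v$ be a generator of the even degree $m$ and of weight $\mu$, where $|\mu|>1$. There are no generators of lower degree, so $dv=0$. Let $p:\bigwedge V\to\C[v]$ be the algebra homomorphism which kills all the other generators. If $p(dw)\neq0$ for a generator $w$, then $dw$ contains a monomial $v^j$ with $j\geq2$. Then $w$ has odd degree and weight $\mu^j$, which is excluded. Hence $p\circ d=0$, and no power of $v$ is exact. So all the numbers $\mu^j$ are eigenvalues on $H^*(X_m,\C)$. This contradicts $(*)$ and proves the claim.

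Now let $m$ be the smallest odd expanding integer, and let $\mu$ be a corresponding eigenvalue, $|\mu|>1$. Choose an indecomposable class $w\in H^{m-1}(\Omega X,\C)$ in the generalized eigenspace of $\mu$. It has even degree, so $w^j\neq0$ for all $j$. Consider the fibration
$$\Omega X\to L_m\to X_m .$$
Its base is $(m-1)$-connected. So the only differential of its spectral sequence which could be non-zero on $w$ is the transgression into $H^m(X_m,\C)$. This vanishes because constant loops give a section. Thus $w$, and with it every $w^j$, lies in the image of $H^*(L_m,\C)$. It follows that all the numbers $\mu^j$ are eigenvalues on $H^*(L_m,\C)$. By $(*)$, the space $\Lambda X$ is not bounded.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{main}:}
Let $f\in\Gamma_e$ be volume preserving. The diffeomorphism $e$, the contact isotopy and the invariant contact form all lift to the finite covering $\B\tilde X\to\B X$, where $\tilde X$ is the universal cover. Moreover, $H^*(X,\C)$ embeds equivariantly into $H^*(\tilde X,\C)$. So we may assume that $X$ is simply connected.

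We have $H_*(\Lambda X,\C)=H_*(X,\C)\oplus H_*(\Lambda X,X;\C)$ equivariantly, and these spaces are finite dimensional in each degree. Since $\htop(f)<\infty$, Theorem \ref{entropy} shows that the eigenvalues of $e$ on $H^*(\Lambda X,\C)$ are bounded. By Theorem \ref{loops}, all the eigenvalues of $e$ on $H^*(X,\C)$ have modulus at most $1$. They are the eigenvalues of an invertible integer matrix, so by Kronecker's theorem they are roots of unity.
\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{stab}:}
The mapping class of $e$ fixes the point $[\la]\in W$ exactly when some $f\in\Gamma_e$ preserves $\la$. So by Theorem \ref{main}, all eigenvalues of the elements of the stabilizer are roots of unity. Applied to the powers of a class, this gives the second statement.

The elements which act trivially modulo $3$ on $H^*(X,\Z)/\text{torsion}$ form a subgroup of finite index in the stabilizer. If $\zeta$ is an eigenvalue of such an element, then $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have modulus at most $2/3$. Hence $\zeta=1$.
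\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{growth}:}
Put $w_k=\log\big((f^k)^*\la/\la\big)$, so that $w_{k+1}=w_k\circ f+w_1$. Suppose that this sequence is bounded in every $C^r$-norm. Then a subsequence of the averages $(w_1+\dots+w_k)/k$ converges to a smooth function $w$, which satisfies $w=w\circ f+w_1$. So $f$ preserves the contact form $\exp(w)\la$, contrary to Theorem \ref{main}.
\qed

\section{Discussion and open problems}

The conclusion of Theorem \ref{main} does not extend to all contact manifolds. A Heisenberg nilmanifold has automorphisms which preserve a contact form and are hyperbolic on the first cohomology. What matters for $\B X$ is that the loop space turns one expanding eigenvalue into an unbounded set of them. On the other hand, Theorem \ref{entropy} has a natural formulation for any Liouville domain, with symplectic homology in place of $H_*(\Lambda X)$.

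\medskip
\noindent
{\bf Question 6.1.} {\it Let an exact symplectomorphism of a Liouville domain preserve the Liouville form near the boundary, and let $f$ be its restriction to the boundary. Are its eigenvalues on positive symplectic homology bounded in modulus by $\exp\htop(f)$?}

\medskip
If $e$ has finite order, then its lift preserves the contact form of an invariant metric. Thus, up to taking powers, the only kind of action on cohomology on which Theorem \ref{main} is silent, and which is not known to occur, is a unipotent action of infinite order. For the tori $\mathbb{T}^n$, $n\geq3$, it is excluded in \cite{P}. An estimate of exponential rates cannot see it.

\medskip
\noindent
{\bf Question 6.2.} {\it Let $X=S^3\times S^3$ and $e(x,y)=(xy,y)$. Does $\Gamma_e$ contain a volume preserving contactomorphism?}

\medskip
Finally, the smoothness of the invariant density was used twice. It gave us a Reeb flow, so that a closed orbit of given period is determined by one of its points, and it allowed us to apply Yomdin's theorem. We also used the exact invariance of the contact form, in order to close up the family $S_u$. For these reasons the argument gives no lower bound for the dissipation rate $\chi(f)$ of \cite{P}, and it leaves the following part of the original question open.

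\medskip
\noindent
{\bf Question 6.3.} {\it Does Theorem \ref{main} remain true if the invariant volume has a density which is only continuous?}

\end{document}
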